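\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{descentprop}{Proposition \ref{prop:descent}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tw}{S^1\widetilde{\times}S^2}

\title{A short proof of the classification of exceptional $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A manifold is exceptional if its connected finite covers are determined, up to homeomorphism, by their degrees. Friedl, Park, Petri, Raimbault and Ray classified the exceptional compact $3$-manifolds with empty or toroidal boundary. We give a short proof of their theorem. An elementary lemma shows that manifolds with infinite fundamental group only need to be classified up to finite covers. We do this without strong approximation, separability of JSJ pieces, or virtual Betti number theorems for hyperbolic manifolds.
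\end{abstract}

\maketitle

\section{Introduction}

A compact manifold can have a great many covers of degree $n$ and yet very few homeomorphism types among them. For a closed orientable surface, for instance, the degree of a cover determines its genus. Friedl, Park, Petri, Raimbault and Ray \cite{FPPRR} gave this phenomenon a name.

\begin{definition}
A manifold is \emph{exceptional} if its connected finite covers of equal degree are always homeomorphic.
\end{definition}

They went on to prove the following classification.

\begin{maintheorem}[\cite{FPPRR}]
The exceptional compact $3$-manifolds with empty or toroidal boundary are, up to homeomorphism, precisely:
\begin{enumerate}
\item $k\cdot S^1\times S^2$ with $k\geq 1$,
\item $\tw$,
\item $S^1\times D^2$,
\item $T^2\times I$,
\item $T^3$,
\item the spherical manifolds whose fundamental group is neither $P_{48}\times\Z/p$ with $\gcd(p,6)=1$, nor $Q_{8n}\times\Z/q$ with $n\geq 2$ and $\gcd(q,2n)=1$.
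\end{enumerate}
\end{maintheorem}

Here $k\cdot S^1\times S^2$ is the connected sum of $k$ copies of $S^1\times S^2$, and $\tw$ is the non-orientable sphere bundle over the circle. The finite groups are recalled in Section~\ref{sec:spherical}. We call the manifolds in (1), (3), (4) and (5) \emph{standard}.

The purpose of this note is to give a simpler proof. It is organized around the following statement, which we prove by computing the order of an element in a single finite quotient.

\begin{descentprop}
An exceptional $3$-manifold with a standard finite cover is either standard or homeomorphic to $\tw$.
\end{descentprop}

Thus, when the fundamental group is infinite, nothing is lost by passing to finite covers. In particular, the separate treatments in \cite{FPPRR} of Euclidean manifolds, of prime non-orientable manifolds and of non-orientable connected sums are no longer needed. Neither are the results of Meeks--Scott and Swarup that are used there.

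\subsection{Relation to earlier work}
Several ideas below come from \cite{FPPRR}: distinguishing hyperbolic covers by their systoles, comparing covers of a bundle in the base and fiber directions, counting lifts of a canonical decomposition, and using Sylow theory for spherical manifolds. The subgroups in the proof of Proposition~\ref{prop:descent} are related to those used there for crystallographic groups. Apart from that proposition, there are three main simplifications.

\begin{itemize}
\item For hyperbolic manifolds, the arguments in \cite{FPPRR} use either strong approximation and uniform pro-$p$ groups, or Agol's theorem \cite{Agol}. We use that linear groups are virtually residually~$p$ and that maximal subgroups of finite $p$-groups have index $p$. The resulting tower of covers is an easy relative of one due to Shalen and Wagreich \cite{SW}.

\item For manifolds with JSJ tori, the proof in \cite{FPPRR} finds non-peripheral homology in a cover of one piece, and extends that cover by a theorem of Wilton and Zalesskii \cite{WZ}. We take the homology from the dual graph instead, a classical device (compare \cite{Luecke}). This needs only residual finiteness, and the same argument handles connected sums.

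\item For spherical manifolds, one short lemma replaces the enumeration of the subgroups of two infinite families of groups. The homeomorphism classification of spherical manifolds is not used.
\end{itemize}

Like the original proof, ours relies on geometrization, residual finiteness and Mostow--Prasad rigidity.

\subsection{Structure of the proof}
Section~\ref{sec:prelim} states the background results and checks that the manifolds (1)--(5) are exceptional. Finite fundamental groups are treated in Section~\ref{sec:spherical}. Sections \ref{sec:hyp}, \ref{sec:bundles} and \ref{sec:split} together show that an exceptional manifold with infinite fundamental group has a standard finite cover. In Section~\ref{sec:descent} we return from that cover to the manifold itself. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,align=center,
  text width=3.9cm,minimum height=1.15cm,font=\small}]
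\node[box,very thick] (a) at (0,0) {$M$ exceptional};
\node[box] (b) at (5,0) {$\pi_1(M)$ finite};
\node[box,fill=gray!25] (c) at (10,0) {Item (6)\\ (Proposition \ref{prop:spherical})};
\node[box] (d) at (0,-1.8) {$\pi_1(M)$ infinite};
\node[box] (e) at (5,-1.8) {Standard finite cover\\ (Sections \ref{sec:hyp}, \ref{sec:bundles}, \ref{sec:split})};
\node[box,fill=gray!25] (f) at (10,-1.8) {Items (1)--(5)\\ (Proposition \ref{prop:descent})};
\draw[->] (a)--(b); \draw[->] (b)--(c); \draw[->] (a)--(d);
\draw[->] (d)--(e); \draw[->] (e)--(f);
\end{tikzpicture}
\caption{Plan of the proof}\label{fig}
\end{figure}

\subsection{Conventions}
The letter $M$ always denotes a compact connected $3$-manifold with empty or toroidal boundary. Covers of $M$ are connected, and $M_H$ is the cover associated with a subgroup $H\leq\pi_1(M)$. Hyperbolic structures live on the interior and are complete of finite volume. We do not count $S^3$ as a prime summand.

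\section{Preliminaries}\label{sec:prelim}

We use the Poincar\'e conjecture and the following four standard theorems.

\begin{theorem}[{\cite{Hem87}} and geometrization]\label{thm:rf}
The group $\pi_1(M)$ is residually finite.
\end{theorem}

\begin{theorem}[{\cite[\S\S1.2, 1.9]{AFW}}]\label{thm:prime}
If $M$ is orientable, then it is a connected sum of irreducible manifolds and copies of $S^1\times S^2$, and the summands are unique. Finite covers of orientable irreducible $3$-manifolds are irreducible.
\end{theorem}

\begin{theorem}[Geometric decomposition, {\cite[\S\S1.8, 1.9]{AFW}, \cite{Scott}}]\label{thm:geom}
Let $M$ be orientable and irreducible, with infinite fundamental group, and not finitely covered by $S^1\times D^2$ or $T^2\times I$. Up to isotopy, there is a unique minimal union $S(M)$ of disjoint $\pi_1$-injective tori and Klein bottles that cuts $M$ into geometric pieces of finite volume. Moreover:
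\begin{enumerate}
\item If $N\to M$ is a finite cover, then $S(N)$ is the preimage of $S(M)$.
\item If $S(M)\neq\emptyset$, then every piece is hyperbolic or Seifert fibered over a hyperbolic orbifold. Its fundamental group is non-abelian and injects into $\pi_1(M)$.
\item If $S(M)=\emptyset$, then $M$ is hyperbolic, or is finitely covered by a torus bundle over $S^1$, or by a circle bundle over an orientable surface of negative Euler characteristic.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Chapters 5, 10, 11]{Hem76}, \cite[\S1.11]{AFW}}]\label{thm:abelian}
If $\pi_1(M)\cong\Z$, then $M$ is $S^1\times S^2$, $\tw$ or $S^1\times D^2$. If $M$ is orientable and $\pi_1(M)$ is $\Z^2$ or $\Z^3$, then $M$ is $T^2\times I$ or $T^3$ respectively.
\end{theorem}

Since degrees multiply, \emph{a finite cover of an exceptional manifold is exceptional}. We will use this without comment. We need two more easy observations.

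\begin{lemma}\label{lem:summands}
Let $M$ be orientable, with irreducible summands $P_1,\dots,P_k$, and let $N\to M$ be a finite cover. The irreducible summands of $N$ are the components, other than $3$-spheres, of the induced covers of the $P_i$.
\end{lemma}

\begin{proof}
Cut $M$ along spheres into the punctured $P_i$ and a punctured $3$-sphere. The lifts of these spheres cut $N$ into punctured covers of the $P_i$ and punctured $3$-spheres. Hence $N$ is the connected sum of these covers of the $P_i$ and some copies of $S^1\times S^2$. Now apply Theorem~\ref{thm:prime}.
\end{proof}

\begin{lemma}\label{lem:standard}
Finite covers of standard manifolds are standard. The standard manifolds and $\tw$ are exceptional.
\end{lemma}

\begin{proof}
Each of $S^1\times D^2$, $T^2\times I$ and $T^3$ is homeomorphic to all of its finite covers. By Lemma~\ref{lem:summands}, a degree $n$ cover of $k\cdot S^1\times S^2$ has the form $l\cdot S^1\times S^2$, and $l=n(k-1)+1$ by Schreier's index formula. Finally, $\tw$ has fundamental group $\Z$, and hence only one cover of each degree.
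\end{proof}

\section{The hyperbolic case}\label{sec:hyp}

\begin{proposition}\label{prop:hyp}
If $M$ is hyperbolic, then $M$ is not exceptional.
\end{proposition}

We use two classical results. First, homeomorphic hyperbolic $3$-manifolds are isometric \cite{Mostow,Prasad}. Second, a finitely generated subgroup of $\mathrm{GL}_d(\mathbb C)$ has a finite index subgroup that is residually a finite $p$-group for some prime $p$ \cite[Theorem 4.7]{Weh}.

\begin{proof}
The group $G=\pi_1(M)$ embeds in $\mathrm{O}(3,1)$, so after passing to a finite cover we may assume that it is residually a finite $p$-group. Let $\ell$ be the least length of a closed geodesic in $M$. Only finitely many closed geodesics have length $\ell$; let $g_1,\dots,g_s\in G$ represent them. Choose a normal subgroup $H$ of $p$-power index, say $p^k$, that contains none of the $g_i$. Then $M_H$ has no closed geodesic of length~$\ell$.

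Any finite index subgroup $K\leq G$ containing $g_1$ has a subgroup of index $p$ containing $g_1$. Indeed, $K$ is non-abelian and residually a finite $p$-group, so it surjects onto a non-abelian finite $p$-group. The image of $g_1$ does not generate this group, so it lies in a maximal subgroup, which has index~$p$.

Applying this $k$ times, we obtain a subgroup of index $p^k$ in $G$ that contains $g_1$. The associated cover has a closed geodesic of length $\ell$, so it is not homeomorphic to $M_H$.
\end{proof}

\section{Spherical manifolds}\label{sec:spherical}

Suppose that $\pi_1(M)$ is finite. The boundary of a compact simply connected $3$-manifold consists of spheres, so $M$ is closed. By the elliptization theorem, $M=S^3/G$ for a finite group $G<\mathrm{SO}(4)$ acting freely. By Hopf's classification (see \cite[Theorem 2]{Milnor}), $G=G_0\times C$, where $C$ is cyclic of order coprime to $|G_0|$, and $G_0$ is trivial or one of the following:
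\begin{itemize}
\item $Q_{8n}=\langle x,y\mid y^{4n}=1,\ x^2=y^{2n},\ xyx^{-1}=y^{-1}\rangle$, where $n\geq1$;
\item the binary octahedral group $P_{48}$ or the binary icosahedral group $P_{120}$;
\item $D_{2^m(2n+1)}=\Z/(2n+1)\rtimes\Z/2^m$, where $m\geq2$, $n\geq1$ and a generator acts by inversion;
\item $P'_{8\cdot3^m}=Q_8\rtimes\Z/3^m$, where $m\geq1$ and a generator cyclically permutes the three subgroups of order $4$ in $Q_8$.
\end{itemize}

\begin{proposition}\label{prop:spherical}
The manifold $S^3/G$ fails to be exceptional exactly when $G_0$ is $P_{48}$ or $Q_{8n}$ with $n\geq2$.
\end{proposition}

The last two families are covered by the following lemma.

\begin{lemma}\label{lem:sylow}
Let $\Gamma=A\rtimes Z$ be a finite group, where $Z$ is a cyclic Sylow $p$-subgroup. Suppose that any two subgroups of $A$ of equal order are conjugate under $Z$. Then any two subgroups of $\Gamma$ of equal order are conjugate.
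\end{lemma}

\begin{proof}
Let $H_1,H_2\leq\Gamma$ have equal order. After conjugating each $H_i$, we may assume that it has a Sylow $p$-subgroup $Z_i\leq Z$. Then $H_i=(H_i\cap A)Z_i$, because $H_i/(H_i\cap A)$ is a $p$-group. As $|A|$ is prime to $p$ and $Z$ is cyclic, we have $|H_1\cap A|=|H_2\cap A|$ and $Z_1=Z_2$. An element of $Z$ that conjugates $H_1\cap A$ to $H_2\cap A$ therefore conjugates $H_1$ to $H_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spherical}]
For $n\geq2$, the group $Q_{8n}$ has a cyclic subgroup $\langle y\rangle$ and a non-abelian subgroup $\langle x,y^2\rangle$, both of order $4n$. The group $P_{48}$ has $Q_{16}$ as a Sylow $2$-subgroup. So in these cases $S^3/G$ is not exceptional.

By coprimality, every subgroup of $G$ has the form $H_0\times C'$ with $H_0\leq G_0$ and $C'\leq C$, and its order determines $|H_0|$ and $C'$. Hence $S^3/G$ is exceptional whenever subgroups of $G_0$ of equal order are conjugate. This is the case for the trivial group and, by Lemma~\ref{lem:sylow}, for $D_{2^m(2n+1)}$ and $P'_{8\cdot3^m}$.

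It is also the case for $P_{120}$. This group has a unique involution, and the quotient by it is $A_5$. The subgroups of even order are thus the preimages of the subgroups of $A_5$, whose nine conjugacy classes have the distinct orders $1,2,3,4,5,6,10,12,60$. A non-trivial subgroup of odd order embeds in $A_5$, so it has order $3$ or $5$ and is a Sylow subgroup.

There remains $G_0=Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. Here we need only compare the subgroups $\langle i\rangle\times C'$, $\langle j\rangle\times C'$ and $\langle k\rangle\times C'$. The element $-1$ is an orthogonal involution with no fixed point on $S^3$, so it acts as $-\mathrm{Id}$. Hence the matrices $i,j,k$ are skew-symmetric and satisfy the quaternion relations. The matrix $(\mathrm{Id}+i+j+k)/2$ is therefore orthogonal, commutes with $C$, and permutes $i,j,k$ cyclically by conjugation. It induces isometries between the three covers.
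\end{proof}

\section{Circle bundles and torus bundles}\label{sec:bundles}

In both cases we compare a cover that unwraps the fiber with one pulled back from the base.

\begin{proposition}\label{prop:circle}
An orientable circle bundle over an orientable surface $\Sigma$ with $\chi(\Sigma)<0$ is not exceptional.
\end{proposition}

\begin{proof}
The fundamental group $G$ is a central extension of $\pi_1(\Sigma)$ by an infinite cyclic group $\langle t\rangle$. For a finite index subgroup $H\leq G$, let $m(H)$ be the index of its image in $\pi_1(\Sigma)$. This image has trivial center, so it is the quotient of $H$ by its center. Its Euler characteristic is $m(H)\chi(\Sigma)$. Thus the isomorphism type of $H$ determines $m(H)$.

By Theorem~\ref{thm:rf} there is a subgroup $H$, of finite index $n$ say, with $t\notin H$. Then $m(H)=[G:H\langle t\rangle]<n$. On the other hand, $\pi_1(\Sigma)$ surjects onto $\Z$, so it has a subgroup of index $n$. Its preimage $K\leq G$ has index $n$ and $m(K)=n$.
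\end{proof}

\begin{proposition}\label{prop:torus}
An exceptional torus bundle over $S^1$ is homeomorphic to $T^3$.
\end{proposition}

\begin{proof}
Write the fundamental group as $G=\Z^2\rtimes_A\langle t\rangle$, and suppose that the monodromy $A$ is not the identity. Choose a prime $p$ with $A\not\equiv\mathrm{Id}\pmod p$, and $n\geq1$ with $A^n\equiv\mathrm{Id}\pmod p$. The subgroups
\[
(n\Z)^2\rtimes\langle t\rangle\qquad\text{and}\qquad\Z^2\rtimes\langle t^{n^2}\rangle
\]
have index $n^2$, and their monodromies are $A$ and $A^{n^2}$. They are not isomorphic, because
\[
\dim H_1(\Z^2\rtimes_B\Z;\F_p)=3-\operatorname{rank}_{\F_p}(B-\mathrm{Id}).\qedhere
\]
\end{proof}

\section{Manifolds that split along spheres or tori}\label{sec:split}

Throughout this section $M$ is orientable. Our goal is the following.

\begin{proposition}\label{prop:split}
Let $M$ be orientable and exceptional.
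\begin{enumerate}
\item If $M$ is reducible, then it is finitely covered by $l\cdot S^1\times S^2$ for some $l\geq1$.
\item If $M$ satisfies the hypotheses of Theorem~\ref{thm:geom}, then $S(M)=\emptyset$.
\end{enumerate}
\end{proposition}

Both parts follow from two applications of residual finiteness. The first produces a non-separating surface.

\begin{lemma}\label{lem:nonsep}
Let $F$ be a sphere or torus that separates $M$ into two sides $Y_1$ and $Y_2$. Assume that the images of $\pi_1(Y_1)$ and $\pi_1(Y_2)$ in $\pi_1(M)$ are non-trivial if $F$ is a sphere, and non-abelian if $F$ is a torus. Then in some finite cover of $M$ the preimage of $F$ has a non-separating component.
\end{lemma}

\begin{proof}
Place the base point on $F$. By Theorem~\ref{thm:rf} there is a finite quotient of $\pi_1(M)$ in which both images remain non-trivial, respectively non-abelian. In this quotient the image of $\pi_1(F)$ is a proper subgroup of each of them. So in the associated regular cover, every component of the preimage of $Y_i$ contains at least two components of the preimage of $F$. Every vertex of the finite graph dual to the preimage of $F$ thus has valence at least two, and the graph contains a cycle. An edge of this cycle corresponds to a non-separating component.
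\end{proof}

The second turns such a surface into a pair of covers.

\begin{lemma}\label{lem:count}
Let $X\subset M$ be a compact submanifold with $k$ components, containing a loop that is essential in $M$. Suppose that $X$ is disjoint from a non-separating sphere or torus $F$. Then, for some $n$, there are two degree $n$ covers of $M$ such that the preimage of $X$ consists of $n$ copies of $X$ in the first, and has fewer than $nk$ components in the second.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rf} there is a regular cover, of finite degree $n$, to which the essential loop does not lift. It is non-trivial over some component of $X$, so it serves as the second cover. Intersection number with $F$ defines an epimorphism $\pi_1(M)\to\Z/n$ that vanishes on all loops in $X$. Its kernel gives the first cover.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
(1) Take a sphere in $M$ that does not bound a ball. If it separates, then neither side is simply connected, by the Poincar\'e conjecture. So by Lemma~\ref{lem:nonsep} we may pass to a finite cover and assume that $M$ contains a non-separating sphere. Then
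\[
M\cong P_1\#\cdots\#P_k\#(l\cdot S^1\times S^2)
\]
with the $P_i$ irreducible and $l\geq1$. Suppose that $k\geq1$. As $\pi_1(P_1)\neq1$, Lemma~\ref{lem:count} applies to the union $X$ of the punctured $P_i$ and a non-separating sphere in one of the other summands. By Lemma~\ref{lem:summands}, the first of the resulting covers has $nk$ irreducible summands and the second has fewer. This is a contradiction, so $k=0$.

(2) Suppose that $S(M)\neq\emptyset$. Let $X$ be the complement of an open tubular neighborhood of $S(M)$, so that the components of $X$ are the geometric pieces. Let $F$ be a torus of $\partial X\setminus\partial M$, pushed slightly off $X$. If $F$ separates, then one side contains a piece, and the other contains a piece or a Klein bottle of $S(M)$. Both sides then have non-abelian image in $\pi_1(M)$, so Lemma~\ref{lem:nonsep} applies.

By Theorem~\ref{thm:geom}(1), the pieces of any finite cover are the components of the preimage of $X$. We may therefore pass to a finite cover and assume that $F$ is non-separating. Lemma~\ref{lem:count} now gives two covers of equal degree with different numbers of pieces, a contradiction.
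\end{proof}

\section{Descending from a finite cover}\label{sec:descent}

We now drop the assumption of orientability and prove the result announced in the introduction.

\begin{proposition}\label{prop:descent}
An exceptional $3$-manifold with a standard finite cover is either standard or homeomorphic to $\tw$.
\end{proposition}

The idea is to lift a given loop to a cover that has the same degree as a standard one.

\begin{lemma}\label{lem:descent}
Let $H$ be a normal subgroup of finite index $n$ in a group $G$, and suppose that $H$ is free or free abelian of finite rank $r\geq1$. Let $U$ be the kernel of $H\to H_1(H;\Z/n)\cong(\Z/n)^r$. Let $g\in G$, and assume that $r\geq2$ or that $g$ has finite order. Then $\langle g\rangle U$ has the same index in $G$ as some subgroup of $H$.
\end{lemma}

\begin{proof}
The subgroup $U$ is characteristic in $H$, hence normal in $G$. Let $e$ be the order of $g$ in $G/U$. Since $g^n\in H$, we have $e\mid n^2$. If $g$ has finite order, then $g^n=1$ because $H$ is torsion-free, and so $e\mid n$. Under either assumption $e$ divides $n^r$. The abelian group $H/U$, of order $n^r$, thus has a subgroup $L/U$ of order $e$, and $[G:L]=[G:\langle g\rangle U]$.
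\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Let $M$ be the manifold and $G=\pi_1(M)$. By Lemma~\ref{lem:standard} we may choose the standard cover $M_H$ to be regular. Then $H$ is free or free abelian of rank $r\geq1$. Let $U$ be as in Lemma~\ref{lem:descent}. Since $M$ is exceptional, that lemma yields:
\begin{quote}
$(*)$\quad If $r\geq2$, or if $g\in G$ has finite order, then $M_{\langle g\rangle U}$ is homeomorphic to a finite cover of $M_H$.
\end{quote}
As $H$ is torsion-free, $(*)$ shows that $G$ is torsion-free. If $r=1$, then $G$ is also virtually cyclic, so $G\cong\Z$ and we conclude by Theorem~\ref{thm:abelian}.

Suppose that $r\geq2$. By $(*)$ every loop in $M$ lifts to an orientable cover, so $M$ is orientable.

If $M_H$ is $T^2\times I$ or $T^3$, then by $(*)$ every subgroup $\langle g\rangle U$ is abelian, so $U$ is central in $G$. By Schur's theorem \cite[10.1.4]{Robinson}, a group whose center has finite index has finite commutator subgroup. As $G$ is torsion-free, it is abelian. Hence $G\cong\Z^r$, and Theorem~\ref{thm:abelian} applies again.

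Otherwise $M_H\cong r\cdot S^1\times S^2$. By Lemma~\ref{lem:summands}, an irreducible summand of $M$ would be a quotient of $S^3$ by a non-trivial finite group. This is impossible because $G$ is torsion-free. So $M\cong k\cdot S^1\times S^2$ for some $k\geq1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{prop:spherical} settles the case of finite fundamental group, and the manifolds (1)--(5) are exceptional by Lemma~\ref{lem:standard}.

Let $M$ be exceptional with infinite fundamental group. By Proposition~\ref{prop:descent} it suffices to find a standard finite cover of $M$. For this we may assume that $M$ is orientable and is not finitely covered by $S^1\times D^2$ or $T^2\times I$. If $M$ is reducible, Proposition~\ref{prop:split}(1) provides the cover. If $M$ is irreducible, then $S(M)=\emptyset$ by Proposition~\ref{prop:split}(2). Propositions \ref{prop:hyp} and \ref{prop:circle} exclude two of the three alternatives in Theorem~\ref{thm:geom}(3), so $M$ is finitely covered by a torus bundle. By Proposition~\ref{prop:torus} this cover is $T^3$.
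\end{proof}

\begin{thebibliography}{FPPRR21}

\bibitem[Ago13]{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[AFW15]{AFW}
M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{$3$-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem[FPPRR21]{FPPRR}
S.~Friedl, J.~Park, B.~Petri, J.~Raimbault and A.~Ray, \emph{On distinct finite covers of $3$-manifolds}, Indiana Univ. Math. J. \textbf{70} (2021); arXiv:1807.09861.

\bibitem[Hem76]{Hem76}
J.~Hempel, \emph{$3$-manifolds}, Ann. of Math. Stud. 86, Princeton University Press, 1976.

\bibitem[Hem87]{Hem87}
J.~Hempel, \emph{Residual finiteness for $3$-manifolds}, in: Combinatorial group theory and topology, Ann. of Math. Stud. 111, Princeton University Press, 1987, 379--396.

\bibitem[Lue88]{Luecke}
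J.~Luecke, \emph{Finite covers of $3$-manifolds containing essential tori}, Trans. Amer. Math. Soc. \textbf{310} (1988), 381--391.

\bibitem[Mil57]{Milnor}
J.~Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. \textbf{79} (1957), 623--630.

\bibitem[Mos68]{Mostow}
G.~D.~Mostow, \emph{Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms}, Publ. Math. IH\'ES \textbf{34} (1968), 53--104.

\bibitem[Pra73]{Prasad}
G.~Prasad, \emph{Strong rigidity of $\mathbf{Q}$-rank $1$ lattices}, Invent. Math. \textbf{21} (1973), 255--286.

\bibitem[Rob96]{Robinson}
D.~J.~S.~Robinson, \emph{A course in the theory of groups}, second edition, Springer, 1996.

\bibitem[Sco83]{Scott}
P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem[SW92]{SW}
P.~B.~Shalen and P.~Wagreich, \emph{Growth rates, $\Z_p$-homology, and volumes of hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{331} (1992), 895--917.

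\bibitem[Weh73]{Weh}
B.~A.~F.~Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\bibitem[WZ10]{WZ}
H.~Wilton and P.~Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata \textbf{147} (2010), 29--45.

\end{thebibliography}

\end{document}
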